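\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\epsilon}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title[Hurwitz orbits in linear groups of large rank]{Hurwitz orbits of reflection factorizations in linear groups of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of the theorem of Clebsch, Hurwitz and Kluitmann on transposition factorizations for general linear groups of large rank over a fixed finite field. Consider two reflection factorizations of an arbitrary element, of arbitrary length, with the same multiset of determinants. They are Hurwitz equivalent provided that they and their middle convolutions have large rank and generate groups containing the special linear group. Over $\mathbb{F}_2$, or in length at least $2n+3$, generation alone suffices in $\GL_n(q)$ for large $n$. It follows that the Lewis--Reiner--Stanton conjecture on factorizations of Singer cycles holds in every length once $n\ge n_0(q)$.
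\end{abstract}

\maketitle

\tableofcontents

Behind the enumeration of transposition factorizations lies a connectedness theorem. A \emph{Hurwitz move} replaces two adjacent factors $(s,t)$ of a factorization by $(sts^{-1},s)$ or by $(t,t^{-1}st)$, and factorizations related by such moves are \emph{Hurwitz equivalent}.

\begin{theorem*}[Clebsch, Hurwitz, Kluitmann \cite{Klu}]
Two factorizations of a permutation into the same number of transpositions, each generating the symmetric group, are Hurwitz equivalent.
\end{theorem*}

Versions for Coxeter groups appear in \cite{Bes,LR,Weg}. In $\GL_n(q)$, reflections take the place of transpositions and Singer cycles take the place of long cycles. Lewis, Reiner and Stanton \cite{LRS} counted the reflection factorizations of a Singer cycle, and Lewis and Vinroot \cite{LV} extended the count to the other linear and unitary groups. The matching connectedness statement was posed in 2013.

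\begin{conjecture*}[{\cite[Conj.~6.1]{LRS}}]
Two reflection factorizations of a Singer cycle in $\GL_n(q)$ with the same multiset of determinants are Hurwitz equivalent.
\end{conjecture*}

We prove a connectedness theorem for \emph{arbitrary} products and lengths, which implies this conjecture in large rank. The statement involves an invariant that has no counterpart in the symmetric group. Let $g=t_1\cdots t_\ell$ be a reflection factorization in $\GL(V)=\GL_n(q)$ that generates an irreducible group. Write $t_i=1+v_i\otimes\phi_i$ and $a_i=\det t_i$, and form the matrix $A=(\phi_i(v_j))$. Given $\lambda\in\Fq^\times$, divide the entries below the diagonal by $\lambda$ and replace each diagonal entry $a_i-1$ by $a_i/\lambda-1$. The result is the matrix of another irreducible tuple of reflections, on a space $V_\lambda$. We call it the \emph{twist} by $\lambda$; it is an instance of middle convolution \cite{Katz,DR}. One has $V_1=V$, and $\dim V_\lambda=\ell-\dim\ker(g-\lambda)$ for $\lambda\neq1$. Twisting commutes with Hurwitz moves. Call the factorization \emph{full} if, for each $\lambda$, its twist generates a group containing $\SL(V_\lambda)$.

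\begin{main}\label{main:full}
For every prime power $q$ there is an $n_0$ with the following property. Two full factorizations of the same element $g\in\GL_n(q)$ with the same multiset of determinants are Hurwitz equivalent, provided that $\dim V_\lambda\ge n_0$ for all $\lambda\in\Fq^\times$.
\end{main}

The twists cannot be ignored in general (Section~\ref{sec:needed}), but often they take care of themselves.

\begin{main}\label{main:gen}
Let $n$ be sufficiently large in terms of $q$, and suppose that $q=2$ or $\ell\ge 2n+3$. Two factorizations of the same element of $\GL_n(q)$ into $\ell$ reflections, with the same multiset of determinants and each generating a group containing $\SL_n(q)$, are Hurwitz equivalent.
\end{main}

\begin{main}\label{main:singer}
Let $n$ be sufficiently large in terms of $q$, and let $c$ be a Singer cycle of a group between $\SL_n(q)$ and $\GL_n(q)$. Two reflection factorizations of $c$, of any length, are Hurwitz equivalent if and only if they have the same multiset of determinants.
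\end{main}

For example, in large rank the transvection factorizations of a Singer cycle in $\SL_n(q)$ of any given length, counted in \cite{LV}, form a single orbit.

The closest earlier result is the theorem of Conway and Parker \cite{FV,Wood}. It applies to any finite group, but only when the length exceeds a bound depending on the group. Here the bound depends only on the field, so in large rank it covers even the shortest factorizations. The strong approximation theorems of \cite{BGS,Chen,Chen2,KN} concern the opposite regime of rank two and a growing field. Our strategy, in which one bounded configuration forces an orbit to be as large as possible, is modelled on Janssen's work on vanishing lattices \cite{Jan}.

The proof has two stages. First we show that the orbit of a full factorization contains every configuration of bounded size (Proposition~\ref{prop:windows}). Then we show that one suitable configuration makes the remaining factors freely rearrangeable (Proposition~\ref{prop:unique}). Section~\ref{sec:background} collects the tools, Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:final} discusses their limits.

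\section{Background}\label{sec:background}

Throughout, $q$ is a fixed power of a prime $p$.

\subsection{Reflections and Hurwitz moves}

A \defn{reflection} is an invertible map $t=1+v_t\otimes\phi_t$ with nonzero \defn{root} $v_t$ and nonzero \defn{functional} $\phi_t$. Its determinant is $a_t=1+\phi_t(v_t)$, and it is a \defn{transvection} if $a_t=1$. The \defn{matrix} $A=(\phi_i(v_j))$ of a tuple is defined up to conjugation by diagonal matrices.

In a Hurwitz move, we say that the conjugated factor \defn{passes through} the other one. If $t$ passes leftwards or rightwards through $s$, then $(v_t,\phi_t)$ becomes, respectively,
\begin{equation}\label{eq:pass}
\bigl(v_t+\phi_s(v_t)v_s,\ \phi_t-a_s^{-1}\phi_t(v_s)\phi_s\bigr)
\quad\text{or}\quad
\bigl(v_t-a_s^{-1}\phi_s(v_t)v_s,\ \phi_t+\phi_t(v_s)\phi_s\bigr).
\end{equation}
A \defn{subtuple} is a subsequence of some tuple in the Hurwitz orbit, and a \defn{block} is a consecutive subsequence. Any subsequence can be brought unchanged to either end of the tuple. We may therefore perform moves on a subtuple as if the other factors were absent, and discard factors at will. Conjugation of a block by its own product is a composite of moves (the full twist).

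The \defn{graph} of a tuple has an arrow $i\to j$ when $i\ne j$ and $\phi_j(v_i)\neq0$. Two factors are \defn{joined} if there are arrows both ways, and the tuple is \defn{connected} if its graph is strongly connected.

\subsection{Pencils}

It is convenient to treat all twists at once, in the language of semiorthogonal bases \cite{BP}. A \defn{pencil} is a pair of $\Fq$-spaces $E,F$ with two nondegenerate pairings $\pr{\,}{}_0,\pr{\,}{}_1\colon F\times E\to\Fq$. Define $w\in\GL(E)$ by $\pr{\phi}{wv}_0=\pr{\phi}{v}_1$. A \defn{vertex} with \defn{label} $a\ne0$ is a pair $(v,\phi)$ with $\pr{\phi}{v}_0=1$ and $\pr{\phi}{v}_1=a$, taken up to the rescaling $(cv,c^{-1}\phi)$. A vertex $s$ \defn{precedes} $t$ if $\pr{\phi_t}{v_s}_0=\pr{\phi_s}{v_t}_1=0$. A \defn{basis} is a sequence of $\dim E$ vertices, each preceding the later ones. Then $U=(\pr{\phi_i}{v_j}_0)$ is upper unitriangular and $L=(\pr{\phi_i}{v_j}_1)$ is lower triangular.

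To work \defn{at $\lambda$} means to put $\phi(v)=\lambda^{-1}\pr{\phi}{v}_1-\pr{\phi}{v}_0$. A basis then gives maps $t_i=1+v_i\otimes\phi_i$ with determinants $a_i/\lambda$ and matrix $\lambda^{-1}L-U$. Since $t_i$ changes only the $i$th coordinate, one sees directly that their product is $\lambda^{-1}U^{-1}L=\lambda^{-1}w$. They act on $V_\lambda=E/\ker(w-\lambda)$, whose dimension is the \defn{rank at $\lambda$}.

The formulas \eqref{eq:pass} carry bases to bases, and this operation does not depend on $\lambda$. Neither does the graph. A basis of length at least two is connected exactly when the $t_i$ act on $V_\lambda$ as reflections and irreducibly, so moves preserve connectedness. A subtuple is a basis of the pencil that it spans, and its rank and group always refer to that pencil.

\begin{lemma}\label{lem:pencil}
Two irreducible reflection factorizations of $g\in\GL(V)$ of the same length are induced, at $\lambda=1$, by two bases of one pencil.
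\end{lemma}

\begin{proof}
Given one factorization, write its matrix as $L-U$, which makes $E=\Fq^\ell$ a pencil. Define $\pi\colon E\to V$ by sending the standard basis to the roots, and define $\pi'\colon V\to E$ by $x\mapsto U^{-1}(\phi_i(x))_i$. Then $\pi$ is onto, $\pi'$ is injective, $\pi'\pi=w-1$ and $\pi\pi'=g-1$. The factorization is recovered from the basis and these two maps.

Fix a complement $C$ to the image of $g-1$. A complement to $\pi'(V)$ in $E$ can be adjusted by elements of $\pi'(V)$ so that $\pi$ maps it onto $C$. Hence $(E,\pi,\pi')$ is determined up to isomorphism by $g$ and $\ell$.
\end{proof}

We also use Sourour's factorization theorem \cite{Sou}, which in this language reads as follows.

\begin{theorem}\label{thm:sourour}
If $w$ is not scalar, the pencil has a basis with any prescribed sequence of labels whose product is $\det w$.
\end{theorem}

\subsection{Irreducible reflection groups}

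Call a connected tuple \defn{monomial} if its matrix is that of a tuple of monomial reflections in some $\GL_m(q)$. (A monomial reflection is either diagonal, or has determinant $-1$ and swaps two coordinate lines.) Say that the tuple has a \defn{symmetry} if, for some automorphism $\tau$ of $\Fq$, the matrix $A^\tau$ is diagonally conjugate either to $A$, with $\tau\neq1$, or to $A^\vee=(-a_i^{-1}A_{ji})$. Equivalently, the $\tau$-conjugate of the representation is isomorphic to the representation or to its dual. Both properties are preserved by moves and inherited by connected subtuples.

The classification of irreducible reflection groups over finite fields, due to Kantor, Wagner and Zalesski\u{\i}--Sere\v{z}kin (see \cite[\S1]{KM}), says that in large rank these groups are monomial, symmetric or classical. This gives the following criterion.

\begin{theorem}\label{thm:class}
There is an $r_0\geq5$ such that a connected tuple of rank $r\ge r_0$ generates a group containing $\SL_r(q)$ if and only if it is not monomial and has no symmetry.
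\end{theorem}

\subsection{Long factorizations}

A block with product $1$ can cross other factors without changing them. This gives a familiar principle:
\begin{equation}\label{eq:free}
\parbox{0.8\textwidth}{a block with product $1$ may be replaced by its conjugate under any element of the group generated by the other factors.}
\end{equation}
For $r\ge5$ the group $\SL_r(q)$ is perfect with trivial Schur multiplier \cite{Ste}, and its transvections form one class. The Conway--Parker theorem \cite[Appendix]{FV}, \cite{Wood} therefore takes the following form.

\begin{theorem}\label{thm:CP}
Let $r\ge5$ and let $\ell$ be sufficiently large in terms of $r$ and $q$. Two $\ell$-tuples of transvections that generate $\SL_r(q)$ and have the same product are Hurwitz equivalent.
\end{theorem}

\subsection{Trees}\label{sec:trees}

Work at a fixed $\lambda$. A \defn{tree} on a set $\Omega$ is a subtuple whose matrix is that of a sequence of transpositions, its \defn{edges}, forming a spanning tree of $\Omega$. The edge $(x\,y)$ has root $\eps_x-\eps_y$ and functional $\eps_y^*-\eps_x^*$. The product of the edges is a cycle, which orders $\Omega$ cyclically. By the classical theorem, moves within the tree can produce disjoint trees on the parts of any noncrossing partition of $\Omega$. Each of these can be made a \defn{star} centered at any one of its points.

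Adjoin one vector to $E$ and one to $F$, so that the $\eps_x$ and $\eps_x^*$ are themselves defined, with $\eps_x^*(\eps_y)=\delta_{xy}$. A factor $t$ outside the tree then has \defn{entries}
\[
u_x=\eps_x^*(v_t),\qquad \psi_x=\phi_t(\eps_x)\qquad(x\in\Omega).
\]
For each such factor we are free to add a constant to $u$ and a constant to $\psi$. Passing $t$ through the edge $(x\,y)$ exchanges its entries at $x$ and $y$.

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Shortening paths}

\begin{lemma}\label{lem:paths}
Let $R$ be a block.
\begin{enumerate}[(a)]
\item Given a vector $e$, after moves in $R$ there is no arrow from $P=\{j\in R:\phi_j(e)\ne0\}$ to $R\smallsetminus P$.
\item Suppose that a path from $i\notin R$ to $i'\notin R$ has nonempty interior, contained in $R$. After moves in $R$ there is such a path with one interior vertex.
\item In a connected tuple, let $I$ be a connected subsequence and $J$ a set of $k$ further factors. After moves that do not change these factors, $I\cup J$ lies in a connected subsequence with at most $3k$ more factors. If $I$ is proper, it also lies in one with exactly one more factor.
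\end{enumerate}
\end{lemma}

\begin{proof}
(a) Make $P$ as large as possible. Suppose that $i\to j$ with $i\in P$, $j\notin P$ and $|i-j|$ minimal, and move $t_j$ towards $t_i$. It crosses each factor outside $P$ by conjugating that factor, which stays outside $P$. It crosses each factor of $P$ by passing through it, which by minimality does not change $\phi_j$. When it finally passes through $t_i$, its functional gains a nonzero multiple of $\phi_i$. This enlarges $P$, a contradiction.

(b) Apply (a) with $e=v_i$. The span of the roots in $P$ is stable under the group generated by $R$, and contains $(t-1)e$ for all $t$ in that group. So it contains $(t_{j_r}-1)\cdots(t_{j_1}-1)e$, where $j_1,\dots,j_r$ are the interior vertices of the original path. The functional $\phi_{i'}$ is nonzero on this vector, and hence on some root in $P$.

(c) Keep the chosen factors at the front and apply (b) to the rest. Adding one factor makes a further member of $J$ reachable from $I$, so after at most $k$ additions every chosen factor is reachable from $I$. Similarly, at most $2k$ more additions make $I$ reachable from every chosen factor. For the last claim, shorten a path that leaves $I$ and returns to it.
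\end{proof}

\subsection{Long bases of bounded rank}

The Conway--Parker theorem governs the reflections on $V_1$. We need to know that it also governs the basis itself.

\begin{proposition}\label{prop:base}
For each $r\ge r_0$ there is an $N$ with the following property. Suppose that a pencil has rank $r$ at $1$. Consider two of its bases with the same multiset of labels, at least $N$ of them equal to $1$, each generating a group containing $\SL(V_1)$. Then the two bases are Hurwitz equivalent.
\end{proposition}

\begin{proof}
Write $V=V_1$.

\emph{Step 1: the tuples in $\GL(V)$.} Some transvection is repeated many times, so by \eqref{eq:free} we may assume that the transvections in the tuple generate $\SL(V)$. Bring them to the left, and let $t$ be the next factor. For any $h\in\SL(V)$, Theorem~\ref{thm:CP} lets us rearrange the transvections into a generating block followed by a block with product $h$. Pass $t$ through the second block, and let it cross the first by conjugating that block. In this way each semisimple factor can be replaced by a standard one of the same determinant. By Theorem~\ref{thm:CP} again, both bases can be moved to bases that induce the same tuple in $\GL(V)$.

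We have much freedom in choosing this tuple. We arrange that it contains four disjoint blocks, in each of which every transvection occurs and every element of $\SL(V)$ is the product of a subsequence. We also arrange that it ends with seven equal transvections $s_1,\dots,s_7$.

Let $K\subseteq E$ and $K'\subseteq F$ be the kernels of the pairing at $1$, and identify $F$ with $E^*$ by $\pr{\,}{}_0$. The two bases now have the same matrix. So they differ by an automorphism of the pencil that is trivial on $V$, that is, by an element of
\[
\Gamma=\GL(E)\cap(1+K\otimes K').
\]
This group commutes with moves. Let $\Gamma_0$ be the stabilizer of the Hurwitz orbit of the first basis. We must show that $\Gamma_0=\Gamma$.

\emph{Step 2: determinant one.} Let $(v_i,\phi_i)$ be the vertex of $s_i$, scaled so that all seven have the same image in $V\times V^*$. Put $k_{ij}=v_i-v_j\in K$ and $\kappa_{ij}=\phi_i-\phi_j\in K'$. A move interchanges two adjacent $s_i$, so $\Gamma_0$ contains all permutations of them. In particular it contains $1-k_{67}\otimes\kappa_{67}$.

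Let $k\in K$ be a relation among the roots of a set $D$ of at most three factors, not including $s_6$ or $s_7$, whose functionals are independent. Choose a transvection $s$ whose functional kills the roots of $D$, and such that passing $s$ leftwards through $D$ adds $k$ to its root. This is possible because the added vector ranges over the span of the roots of $D$ as $v_s$ varies, and $r\ge5$.

Bring $D$ to the front. One of the four blocks avoids $D$, so we can turn $s_6$ and $s_7$ into copies of $s$ by passing both through a subsequence of that block. This changes neither $k_{67}$ nor $\kappa_{67}$. Now pass $s_6$ through $D$ and interchange it with $s_7$. This shows that $1-(k_{67}+k)\otimes\kappa_{67}\in\Gamma_0$, and hence that $1+k\otimes\kappa_{67}\in\Gamma_0$.

Since every transvection occurs, such $k$ span all relations not involving $v_6,v_7$. After permuting the $s_i$, we conclude that $1+k\otimes\kappa_{ij}\in\Gamma_0$ for all $k\in K$ not involving $v_i,v_j$. Dually, $1+k_{ij}\otimes\kappa\in\Gamma_0$ for all $\kappa\in K'$ not involving $\phi_i,\phi_j$.

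For $c\in\Fq$, the commutator of $1+c(k_{13}+k_{24})\otimes\kappa_{56}$ and $1+k_{57}\otimes\kappa_{12}$ is $1+c(k_{13}+k_{24})\otimes\kappa_{12}$. So $\Gamma_0$ contains $1+k\otimes\kappa_{12}$ for every $k\in K$ with $\kappa_{12}(k)=0$. Dually, it contains $1+k_{13}\otimes\kappa$ for every $\kappa\in K'$ with $\kappa(k_{13})=0$. In suitable coordinates, $\Gamma$ consists of the invertible matrices that agree with the identity outside prescribed rows and columns. As $\kappa_{12}(k_{13})=1$, Gaussian elimination shows that the two families generate $\Gamma\cap\SL(E)$.

\emph{Step 3: determinants.} We may assume that $q>2$. For $m=2$ and $m=3$, Step 1 lets us display a block of $m$ transvections $1+c_iv\otimes\phi$ with $\sum c_i=0$. Using \eqref{eq:free}, conjugate it by an element of $\SL(V)$ that sends $(v,\phi)$ to $(zv,z^{-1}\phi)$. The tuple in $\GL(V)$ is unchanged. The moves used change the basis of $E$ with determinant $1$, and $m$ roots must then be rescaled by $z^{-1}$. So $\Gamma_0$ contains elements of determinants $z^{-2}$ and $z^{-3}$ for every $z\in\Fq^\times$.
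\end{proof}

\subsection{Homogeneous sequences}

From here through Proposition~\ref{prop:windows} we consider a sequence of connected bases whose lengths tend to infinity, and we pass to subsequences freely. A quantity is \defn{large} if it tends to infinity along the sequence, and \defn{bounded} if it stays bounded.

A subtuple is \defn{thick at $\lambda$} if it is connected, has large length, and has bounded rank at $\lambda$. For instance, suppose that a connected subtuple consists of boundedly many factors together with a large set of factors of label $a$ having no arrows among them. Then it is thick at $a$.

\begin{lemma}\label{lem:center}
In some subtuple, one factor is joined to a large number of others.
\end{lemma}

\begin{proof}
Let $t$ be the first factor. By Lemma~\ref{lem:paths}(a) and connectedness, we may assume that there is an arrow from $t$ to every other factor.

Suppose that some vertex with a bounded path to $t$ receives a large number of arrows. That path is a bounded connected set $I$, and a large number of factors have arrows both to and from $I$. Bring $I$ to the front. A large number of these factors have the same matrix entries against $I$. Lemma~\ref{lem:paths}(b), applied in $I$, produces one factor joined to all of them.

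Otherwise there is a shortest path $t_M\to\cdots\to t_1\to t$ with $M$ large. (The $t_i$ may stand in any order.) Discard all other factors. Starting from $y_1=t_1$, we construct $y_m$ with arrows $y_m\to t$ and $t_{m+1}\to y_m$, and with no arrow $t_i\to y_m$ for $i\ge m+2$. Move $y_m$ in the direction of $t_{m+1}$ until it lies beyond all the $t_i$ with $i>m$. Let it pass through those with $i\ge m+2$; this changes neither its functional nor $\phi_t(v_{y_m})$. Let it conjugate $t_{m+1}$, and call the result $y_{m+1}$. This factor has the required properties. Moreover $\phi_{y_{m+1}}(v_t)$ differs from $\phi_{t_{m+1}}(v_t)\neq0$ by a multiple of $\phi_{y_m}(v_t)$. So at least one of any two consecutive $y_m$ is joined to $t$.
\end{proof}

\begin{lemma}\label{lem:class}
At some $\lambda$ there is a thick subtuple or a large tree.
\end{lemma}

\begin{proof}
Work at $1$. By Lemma~\ref{lem:center} and Ramsey's theorem, there is a large sequence of \defn{members} $s_1,s_2,\dots$, all of label $a$, with
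\[
\phi_i(v_j)=\alpha,\qquad \phi_j(v_i)=\beta\qquad(i<j).
\]
It is followed by a factor $t$ that is joined to all members, with the same entries against each. Put $\mu=1+\alpha$ and $\nu=1-\beta/a$. Reversing the tuple and inverting its factors interchanges $\mu$ and $\nu$.

Say that a factor has \defn{weights} $(z,z')$ if its entries against the unused members are those of a member in its position, with the root multiplied by $z$ and the functional by $z'$. By \eqref{eq:pass}, passing leftwards through a member multiplies the weights by $(\mu,\nu)$, and passing rightwards multiplies them by $(\nu,\mu)$.

\emph{Case 1: $\mu\nu=1$.} At $\lambda=a/\mu$ the matrix of the members is constant, so together with $t$ they are thick.

\emph{Case 2: $\mu=\nu=0$.} At $\lambda=-a$ the members form a star.

\emph{Case 3: $\mu,\nu\notin\{0,1\}$ and $\mu\nu\ne1$.} Starting in the middle of the sequence, we build a block $B$ of factors with nonzero weights and no arrows among them. Let $y$ be the next member to the right of $B$. For $f\in B$ we have
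\[
\phi_f(v_y)=\xi\,\alpha z_f'z_y,\qquad \phi_y(v_f)=\xi'\beta z_y'z_f,
\]
where $(\xi,\xi')=(1,1)$ initially. Regard $X=(\xi,\xi')$ as an element of the ring $\Fq\times\Fq$, and discard members once they are used. If $B$ and $y$ pass leftwards together through a member, then $X\mapsto mX$ with $m=(\mu\nu)^{-1}$. If $y$ passes rightwards through a member, then $X\mapsto1+m'(X-1)$ with $m'=(\nu^{-1},\mu^{-1})$.

These maps generate a finite group. Its translations form a module over $\mathbb{F}_p[m,m']$, and the commutator of the two maps is translation by a unit of this ring. So a bounded number of steps gives $X=0$, and $y$ can be added to $B$. Once $B$ is large, it is thick together with one unused member.

\emph{Case 4: $\mu=0$ and $\nu\notin\{0,1\}$.} Take members $s_1,\dots,s_{2M},s,s'$. Pass $s'$ leftwards through all the others, obtaining $y$, and put $f_j=s_{2j-1}s_{2j}s_{2j-1}^{-1}$. The factor $f_j$ has root $v_{2j}-v_{2j-1}$ and weights $(0,\nu)$, so there are no arrows among the $f_j$. From \eqref{eq:pass},
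\[
\phi_{f_j}(v_s)=-\nu,\qquad \phi_y(v_{f_j})=(1-\nu)\nu^{2M-2j+1},\qquad \phi_s(v_y)=-a.
\]
Thus $s\to f_j\to y\to s$, and these factors are thick.

\emph{Case 5: $\mu=1$ and $\nu\neq1$.} Here $\alpha=0$, and we put $b=\beta/a\neq0$. From a block of members we construct factors whose root is that of the last member and whose functional is $\sum c_i\phi_i$, with last coefficient $1$. Such a factor has weights $(1,r)$, where $r=\sum c_i$. Given two of them from consecutive blocks, the $k$th power of the full twist turns the second into one with weight $r_2(1-kbr_1)$.

Let $\Sigma$ be the closure of $\{1\}$ under these operations. It is closed under multiplication. If $0\notin\Sigma$, then $\Sigma$ is a group, so it is stable under adding $br$ for $r\in\Sigma$. Its additive span is a field containing $b$, since $1-b\in\Sigma$, and this forces $0\in\Sigma$ after all. So any sufficiently long bounded subsequence of members yields a factor with weights $(1,0)$.

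Take members $s_1,\dots,s_M,s$ and pass $t$ leftwards through them all, obtaining $y$. With $z=\phi_i(v_t)\ne0$, we get $\phi_i(v_y)=z(a+\beta(i-1))$ and $\phi_y(v_s)=\phi_t(v_s)/a\ne0$. In a large number of disjoint intervals, form a factor $f_j$ of weights $(1,0)$. Use for it members whose indices are divisible by $p$, except that the last index is $1$ modulo $p$. Then $\phi_{f_j}(v_y)=z\beta$ and $\phi_s(v_{f_j})=\beta$, and there are no arrows among the $f_j$. Thus $y\to f_j\to s\to y$, and these factors are thick.

Up to interchanging $\mu$ and $\nu$, the cases are exhaustive.
\end{proof}

\subsection{Large trees}

Work at a fixed $\lambda$ at which there is a large tree. A \defn{claw} is a factor joined to a large number of disjoint edges of a tree. Two disjoint large sets of points on a circle admit a large noncrossing matching. Hence a factor gives a claw as soon as there are two large sets, on each of which $(u,\psi)$ is constant, that differ in both $u$ and $\psi$.

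The next lemma sends a pulse repeatedly around a long cycle. Unless the pulse returns undistorted, it spreads out and creates a claw.

\begin{lemma}\label{lem:scatter}
Let a bounded block with product $h$ be followed by a large star with center $x$, and suppose that the entries of the block's factors vanish at the leaves. Put $\theta=\eps_x^*(h\eps_x)$ and $\theta'=\eps_x^*(h^{-1}\eps_x)$. If there is no claw, then $\theta\theta'=1$ or $\theta=\theta'=0$.
\end{lemma}

\begin{proof}
Set aside the last edge $e$ of the star. Number the remaining points $0=x,1,\dots,m$ so that the product $\pi$ of the remaining edges sends $\eps_i$ to $\eps_{i+1}$, cyclically. Write the span of $\eps_0$ and the roots of the block as $\Fq\eps_0\oplus W$, where $W\subseteq\ker\eps_0^*$. On this space write $h=\left(\begin{smallmatrix}\theta&C\\B&D\end{smallmatrix}\right)$, and set
\[
\xi=z(1-zD)^{-1}B,\qquad S(z)=\theta+C\xi.
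\]
Then $h(\eps_0+\xi)=S(z)\eps_0+z^{-1}\xi$. Define $S'(z)$ in the same way from the contragredient action on $\eps_0^*$ and the functionals, so that $S'(0)=\theta'$. The pairing is $h$-invariant, and therefore $S(z)S'(1/z)=1$. If $S=\zeta z^j$, then $S'=\zeta^{-1}z^j$ and the conclusion holds. Suppose instead that neither $S$ nor $S'$ is a monomial.

Put $y_k=\eps_0^*((h\pi)^k\eps_0)$. Then $\eps_i^*((h\pi)^k\eps_0)=y_{k-i}$, and $Y=\sum y_kz^k$ satisfies $Y=1+z^{m+1}SY$. So
\[
Y=\sum_{i\ge0}S^iz^{i(m+1)}.
\]
Use the full twist to conjugate the block and the $m$ edges by $(h\pi)^{-k}$, where $k=j(m+1)+m$. Relative to the new star, the entries $u$ of $e$ are the coefficients of $Y$ in degrees $j(m+1),\dots,j(m+1)+m$. Up to sign, its entries $\psi$ are the same coefficients of the series formed from $S'$.

Take $j=p^d-1$ large, but growing slowly compared with $m$. We claim that $u$ takes two different values a large number of times each.

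If $S$ is a polynomial, then $u$ lists the coefficients of $S^j$ followed by zeros. Write $S=z^cS_0$ with $S_0(0)\ne0$. Modulo $z^{p^d}$, the polynomial $S_0^j$ is a constant multiple of $1/S_0$, whose coefficients are periodic and not all zero. So $S^j$ has a large number of terms.

Otherwise $S$ has a nonzero pole, at which $\sum_{i\le j}S^iz^{i(m+1)}$ has a multiple pole. Beyond degree $j(m+1)+O_j(1)$, the coefficients of this sum are then periodic and nonconstant, with period $O_j(1)$. This proves the claim.

The same holds for $\psi$. The pairs $(u_i,\psi_i)$ that occur a large number of times therefore include two that differ in both coordinates, which gives a claw.
\end{proof}

\begin{proposition}\label{prop:claw}
If there is a large tree at $\lambda$, and the group generated at $\lambda$ contains $\SL(V_\lambda)$, then there is a claw.
\end{proposition}

\begin{proof}
Suppose not. Consider any large tree, placed at the right end, and a factor $t$ outside it, of determinant $a$. Normalize the entries of $t$ to vanish on a large set $B_0$, and put $\kappa_x=u_x\psi_x$. Given up to three points outside $B_0$, we can display disjoint large stars centered at them with leaves in $B_0$. To do so, assign to them three consecutive pieces of $B_0$ in nested fashion.

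\emph{Step 1: $\kappa_x\in\{0,a-1\}$ or $\kappa_x=a=-1$.} This is Lemma~\ref{lem:scatter} for $h=t$, since $\theta=1+\kappa_x$ and $\theta'=1-\kappa_x/a$.

\emph{Step 2: $u_x=0$ if and only if $\psi_x=0$.} By duality, suppose that $u_x=0\neq\psi_x$. Keep only a large star at $x$ with leaves in $B_0$ as our tree, so that the entries $u$ of $t$ are all zero. By connectedness and Lemma~\ref{lem:paths}(b), there is a factor $t'$ with $t\to t'$ whose entries $u'$ on this star are not constant. Normalize the entries of $t'$ to vanish on a large set of leaves $B_1$, and choose $b$ with $u'_b\ne0$. Conjugating $t'$ by $t^{\pm1}$ changes neither $u'$ nor the arrow, so we may put $t$ and $t'$ in either order.

If $b\neq x$, we can display the edge $(x\,b)$ followed by a large star with leaves in $B_1$, centered at $x$ or at $b$. In the first case pass $t'$ through that edge, and in the second case pass $t$ through it. Renaming the center $x$, we now have $u_x=0$ and $\psi_xu'_x\phi_{t'}(v_t)\neq0$.

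The blocks $(t')$ and $(t,t')$ have the same value of $\theta$. Their values of $\theta'$ differ by $\psi_xu_x'\phi_{t'}(v_t)/(aa_{t'})$. But by Lemma~\ref{lem:scatter}, $\theta$ determines $\theta'$. This is a contradiction.

It follows that
\begin{equation}\label{eq:nostep}
\text{for no factor and no tree does $\psi$ take two values on two large sets.}
\end{equation}
Indeed, shrink the two sets so that $u$ is constant on each. By Step 2 the values of $u$ also differ, which gives a claw. The position of the factor is immaterial, because passing it through edges only permutes its entries.

\emph{Step 3: the factors act monomially.} Now take a tree, on a set $\Omega$, with as many edges as possible. Let $t$ be a factor outside it with $\psi\ne0$. By Steps 1 and 2, one of the following holds.
\begin{enumerate}[(i)]
\item Some $x$ has $\kappa_x=a-1\ne0$. Put $y=x$.
\item We have $a=-1$, and $\kappa_x=-1$ on the common support of $u$ and $\psi$. This support contains two points $x\ne y$, since otherwise $t$ would be a new edge.
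\end{enumerate}
Put $\delta=v_t-\sum_{z\in\{x,y\}}u_z\eps_z$ and $\gamma=\eps_y^*(t\eps_x)$. In both cases
\[
\phi_t(\delta)=0,\qquad t\eps_x-\gamma\eps_y=\psi_x\delta,\qquad \gamma\cdot\eps_x^*(t^{-1}\eps_y)=1.
\]

Display large stars at $x$ and $y$ with disjoint sets of leaves $B_1,B_2\subseteq B_0$, and pass the first star leftwards through $t$. By the last identity, the two stars together have the matrix of a single star. Let $\chi$ be the functional of another factor, vanishing on $B_1\cup B_2$. On the leaves of the combined star, its entries take two values, which differ by $\psi_x\chi(\delta)/\gamma$. So $\chi(\delta)=0$ by \eqref{eq:nostep}.

First apply this to a displayed edge $(z\,b)$ with $z\notin\{x,y\}$ and $b\in B_0$. It gives $u_z=0$, so the entries of $t$ are supported on $\{x,y\}$. We can therefore normalize all factors outside the tree to have support of size at most two. Next apply it to each of these factors, choosing $B_1$ and $B_2$ away from its support. (Moving that factor across $t$ does not change $\chi(\delta)$, since $\phi_t(\delta)=0$.) We conclude that every functional of the basis kills $\delta$.

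Thus, modulo the common kernel of the functionals, every factor permutes the lines $\Fq\eps_z$. The orbit of the root of an edge in $V_\lambda$ then has at most $q^2|\Omega|^2$ elements. But $\dim V_\lambda\ge|\Omega|-2$, and $\SL(V_\lambda)$ is transitive on nonzero vectors. This is a contradiction.
\end{proof}

\subsection{All bounded configurations occur}

\begin{proposition}\label{prop:windows}
Fix $k$. Every full basis whose ranks at all $\lambda$ are sufficiently large has a label $a$ with the following property: each $k\times k$ matrix with zero diagonal is the matrix at $a$ of a subtuple.
\end{proposition}

\begin{proof}
Consider a sequence of counterexamples whose ranks tend to infinity. By Lemma~\ref{lem:paths}(c), any bounded set of factors can be added to a thick subtuple, at the cost of boundedly many more, and the result is still thick. By including a nonzero minor, we can make its rank exceed any fixed bound.

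We first find a thick subtuple that is not monomial. Apply Lemma~\ref{lem:class}. If it gives a thick subtuple all of whose bounded enlargements are monomial, then there is a large tree, because a connected monomial tuple of rank $r$ contains a tree on at least $r$ points. So we may assume that there is a large tree, and Proposition~\ref{prop:claw} gives a claw. The claw is thick at the value of $\lambda$ that makes its edges transvections.

If $p$ is odd, transvections are not monomial, and we are done. If $p=2$, this is the value of $\lambda$ at which the tree was found. Add factors whose functionals show that the roots of three of the edges are independent. In a monomial tuple, three such transvections with no arrows among them would swap disjoint pairs of coordinates, and no reflection could be joined to all three.

Let $I$ be this thick subtuple, enlarged to have rank greater than $k$ and $r_0$. We next remove its symmetries one at a time. Suppose that $I$ has a symmetry of a given type. The whole basis does not, because it is full. Using Lemma~\ref{lem:paths}(c), extend $I$ one factor at a time until we reach a connected $I'$ with the symmetry and a factor $t$ such that $I'\cup t$ is connected and lacks it.

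The diagonal matrix giving the symmetry of $I'$ is unique up to a scalar. The conditions on its missing entry at $t$ each involve at most one factor of $I'$, so at most two of them are already inconsistent. Let $J$ consist of the factors involved, together with an in-neighbor and an out-neighbor of $t$. Apply Lemma~\ref{lem:paths}(c) to $I\cup J$ inside $I'$, and add $t$. The result is a thick subtuple without that symmetry.

There are boundedly many types of symmetry. By Theorem~\ref{thm:class}, we obtain a thick subtuple whose group contains $\SL_r(q)$, for some bounded $r>k$. Some reflection $s$ of this group occurs in it a large number of times. Form $k$ blocks of copies of $s$, each with product $1$, keeping a further copy aside. By \eqref{eq:free}, any $k$ reflections of determinant $\det s$ occur as a subtuple. Their matrix is arbitrary off the diagonal, and remains so after twisting.
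\end{proof}

\subsection{Rearranging the remaining factors}

The \defn{forms} of a pencil are the $q+1$ nonzero linear combinations of its two pairings, up to scalars.

\begin{lemma}\label{lem:vertex}
There is a $\rho=\rho(q)\geq1$ with the following property. Let $E_1\subseteq E$ and $F_1\subseteq F$ be affine subspaces on whose directions every form has rank at least $\rho$. If $S\subseteq E_1$ and $S'\subseteq F_1$ have density at least $1/4$, then $S\times S'$ contains a vertex of any given label.
\end{lemma}

\begin{proof}
Detect the two equations with additive characters. The main term is $q^{-2}|S||S'|$. By the Cauchy--Schwarz inequality, the remaining terms contribute at most $q^{-\rho/2}|E_1||F_1|$.
\end{proof}

Choose $c$ with $(2q+5)q^{-c}\le1/4$, and put $R=\rho+c+4$ and $m_0=10R(q+3)$. Choose $N>R$ large enough for Proposition~\ref{prop:base} in all ranks from $r_0$ to $r_0+2m_0$, and fix a tuple of $N$ transvections generating $\SL_{r_0}(q)$.

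A \defn{seed} $\DD$ is a sequence of $N$ vertices, each preceding the later ones, that have a common label $a$ and whose matrix at $a$ is that of this tuple. The vertices preceded by all of $\DD$ lie in a smaller pencil, the \defn{remainder}. On it we have the linear maps
\[
\iota(v)=(\pr{\phi_s}{v}_0)_{s\in\DD},\qquad \iota'(\phi)=(\pr{\phi}{v_s}_1)_{s\in\DD}.
\]
A vertex has an arrow to $\DD$ if $\iota(v)\ne0$, and an arrow from $\DD$ if $\iota'(\phi)\ne0$. The remainder is \defn{ample} if its forms and the maps $\iota,\iota'$ all have rank at least $R$.

To \defn{remove} a vertex $(v,\phi)$ is to pass to the pencil of vertices that precede it. This cuts out one hyperplane on each side. A form loses at most two from its rank, and $\iota,\iota'$ lose at most one. No rank is lost if the hyperplanes do not contain the relevant kernels. For a kernel of dimension $d$, this asks that $v$ or $\phi$ avoid a subspace of codimension $d$.

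\begin{lemma}\label{lem:exist}
If the remainder is ample, then $\DD$ extends to a connected basis with any prescribed further labels having the correct product.
\end{lemma}

\begin{proof}
Let $m$ be the dimension of the remainder. While $m>R$, we remove vertices having $\iota(v)\ne0$ and $\iota'(\phi)\ne0$. We maintain the conditions that $\iota$ and $\iota'$ have rank at least $R$, and that each form has rank at least $\min(R,m-c)$.

It suffices to preserve the rank of each form whose kernel has dimension at least $c$, and the ranks of $\iota$ and $\iota'$ when these equal $R$. On each side we must avoid one proper subspace and at most $q+2$ subspaces of codimension at least $c$. Lemma~\ref{lem:vertex} supplies such a vertex.

When $m=R$, the maps $\iota$ and $\iota'$ are injective and no form vanishes. Finish with Theorem~\ref{thm:sourour}. Every vertex then has arrows to and from $\DD$.
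\end{proof}

\begin{proposition}\label{prop:unique}
Two connected bases that begin with the same seed $\DD$, whose remainder is ample, and that have the same multiset of labels are Hurwitz equivalent.
\end{proposition}

\begin{proof}
We use induction on the dimension $m$ of the remainder. If $m\le m_0$, work at the label of the seed. The rank is then at most $r_0+2m_0$. The bases are not monomial and have no symmetry, since this is true of $\DD$. So Theorem~\ref{thm:class} and Proposition~\ref{prop:base} apply.

Let $m>m_0$. In the first basis, ampleness is witnessed by minors involving at most $2R(q+3)$ vertices. Use Lemma~\ref{lem:paths}(c) to include these in a connected extension of $\DD$, and then extend one factor at a time. We reach a basis whose last vertex $s=(v,\phi)$ can be removed leaving a connected basis with ample remainder. Obtain $\tilde s=(\tilde v,\tilde\phi)$ from the second basis in the same way.

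Some label occurs at least three times in the remainder. By Lemma~\ref{lem:vertex}, the remainder has a vertex $s^*=(v^*,\phi^*)$ with this label such that:
\begin{itemize}
\item $s^*$ precedes both $s$ and $\tilde s$;
\item removing $s^*$ after either $s$ or $\tilde s$ leaves an ample remainder;
\item $\iota(v^*)$ is not in the span of $\iota(v)$ and $\iota(\tilde v)$, and likewise for $\iota'(\phi^*)$.
\end{itemize}
For the second condition, only ranks at most $R+1$ need protection, and the corresponding kernels have dimension greater than $c$. So on each side we avoid at most $2q+5$ subspaces of codimension at least $c$.

Lemma~\ref{lem:exist} gives a basis $(\DD,M,s^*,s)$ with the required labels in which $(\DD,M)$ is connected. Then $(\DD,M,s^*)$ is connected too. By induction, this basis is equivalent to the first one, and in particular it is connected. Pass $s$ through $s^*$ to get $(\DD,M,s^\sharp,s^*)$.

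We claim that $(\DD,M,s^\sharp)$ is connected. If $s\to s^*$, the root of $s^\sharp$ is $v$ plus a nonzero multiple of $v^*$, so $s^\sharp$ has an arrow to $\DD$. Otherwise the root is unchanged, and $s^\sharp$ inherits an arrow from $s$ to $(\DD,M)$. Incoming arrows are treated dually.

Thus the first basis is equivalent to one that ends in $s^*$ and whose other vertices form a connected basis with ample remainder. The same holds for the second basis, and induction finishes the proof.
\end{proof}

\subsection{Completing the proofs of the main theorems}\label{sec:complete}

\begin{proof}[Proof of Main Theorem~\ref{main:full}]
By Lemma~\ref{lem:pencil}, we may treat the factorizations as two full bases $\mathbf b_1,\mathbf b_2$ of one pencil. All its forms have rank at least $n_0$.

Define a \emph{standard configuration} $(\DD,J)$ to be a seed of some label $a$, followed by $R+1$ further vertices of label $a$, with the following matrix at $a$. Within $J$, the entries just above the diagonal are $1$ and the others are $0$. Between $J$ and the first $R+1$ vertices of $\DD$, both off-diagonal blocks are identity matrices, and the other entries between $J$ and $\DD$ are $0$. This configuration is connected, and any remainder of $\DD$ that contains $J$ is ample. By Proposition~\ref{prop:windows}, we may assume that $\mathbf b_i$ begins with a standard configuration $(\DD_i,J_i)$.

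Let $(E_1,F_1)$ be the subspaces of bounded codimension containing the vertices preceded by both configurations. We construct in them a third standard configuration $(\DD,J)$, whose label is the most frequent label of the bases. Choose its vertices one at a time. We require that the functionals $\pr{\phi_j}{\cdot}_0$ and $\pr{\phi_j}{\cdot}_1$ of the chosen vertices be linearly independent on $E_1$, and dually on $F_1$. The prescribed pairings with the earlier vertices then confine each new vertex to nonempty affine subspaces of bounded codimension. Keeping the independence excludes only a small proportion of each, because the forms have high rank. So for large $n_0$, Lemma~\ref{lem:vertex} provides the next vertex.

The pencil lying between $\DD_i$ and $(\DD,J)$ contains $J_i$, so it is ample. Lemma~\ref{lem:exist} gives a basis $\mathbf b_i'=(\DD_i,M_i,\DD,J)$ with the required labels in which $(\DD_i,M_i)$ is connected. Suppose that there were no arrow from $(\DD_i,M_i)$ to $(\DD,J)$. Then the $2|\DD\cup J|$ independent functionals above would all vanish on a subspace of codimension $|\DD\cup J|$, which is impossible. Dually there is an arrow in the other direction, so $\mathbf b_i'$ is connected.

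Proposition~\ref{prop:unique}, with the seed $\DD_i$, shows that $\mathbf b_i$ is equivalent to $\mathbf b_i'$. Bring $(\DD,J)$ to the front of $\mathbf b_1'$ and $\mathbf b_2'$. The same proposition, with the seed $\DD$, shows that they are equivalent to each other.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:gen}]
For $q=2$ there are no nontrivial twists. So let $\ell\ge2n+3$ and $\lambda\ne1$. The product $\lambda^{-1}w$ on $V_\lambda$ has a $\lambda^{-1}$-eigenspace of dimension $\ell-n>n$, and at most $n$ other eigenvalues. In particular $\dim V_\lambda>n$. By Theorem~\ref{thm:class} and Main Theorem~\ref{main:full}, it suffices to show that the twist has no symmetry and is not monomial.

A symmetry makes the spectrum stable under $x\mapsto x^{\pm\tau}$, with the minus sign in the case of $A^\vee$. Comparing multiplicities gives $\lambda^{\pm\tau}=\lambda$. The equations defining the symmetry then remain valid, entry by entry, after untwisting. This contradicts the generation hypothesis.

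Suppose that the twist is monomial, on $m\ge\ell-n$ coordinates that it permutes transitively. Each cycle of the product contributes at most one dimension to an eigenspace, so the product has $k\ge\ell-n$ cycles. By the Riemann--Hurwitz formula, a transitive factorization needs at least $m+k-2$ transpositions. Hence $\ell\ge2(\ell-n)-2$, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:singer}]
Moves preserve the multiset of determinants, so we need only prove sufficiency. The element $c$ is irreducible, so every factorization is irreducible and every twist has rank at least $n$. The order of $c$ is a multiple of $(q^n-1)/(q-1)$ \cite[\S1]{LV}. For large $n$, an eigenvalue $\beta$ of $c$ therefore has order greater than $q^{n/2}+1$ modulo $\Fq^\times$. Put $\gamma=\beta/\lambda$. It generates $\mathbb{F}_{q^n}$ over $\mathbb{F}_p$, and the eigenvalues of $\lambda^{-1}w$ are $\lambda^{-1}$ (if $\ell>n$) and the $\Fq$-conjugates of $\gamma$.

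A symmetry would give a nontrivial automorphism of $\mathbb{F}_{q^n}$ sending $\gamma$ to $\gamma^{\pm1}$. The plus sign is impossible. With the minus sign, the automorphism is an involution and the order of $\gamma$ divides $q^{n/2}+1$, which is also impossible.

If the twist were monomial, then $\gamma$ would arise from a cycle of some length $p^ek$ with $p\nmid k$. This gives $\gamma^k\in\Fq$, so $k>q^{n/2}$. That cycle has $k$ distinct eigenvalues, whereas the monomial product has at most $n+2$.

So every factorization is full by Theorem~\ref{thm:class}, and Main Theorem~\ref{main:full} applies.
\end{proof}

\section{Further remarks and open questions}\label{sec:final}

\subsection{The twists are needed}\label{sec:needed}

Let $q\ge5$, let $\lambda$ generate $\Fq^\times$, and let $n+1$ be large and coprime to $q-1$. Twist a tree with $n$ edges by $\lambda$; this gives a Burau representation in $\GL_n(q)$. The determinants are all $-1/\lambda\neq-1$, so the twisted tuple is not monomial. A symmetry would force $\lambda^{\pm\tau}=\lambda$, which is impossible. So its group contains $\SL_n(q)$.

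The construction in Section~\ref{sec:complete} produces a connected basis of the same pencil, with the same labels, containing any prescribed bounded matrix. We can choose that matrix so that the basis is full. This gives two generating factorizations of one element that are not Hurwitz equivalent, since only one of them has a monomial twist. Thus Main Theorem~\ref{main:gen} fails for short factorizations over general fields.

\subsection{Dependence on the field}

Our $n_0$ depends on $q$, through Ramsey's theorem and the Conway--Parker bound, and we have not made it explicit. The argument therefore says nothing about the Lewis--Reiner--Stanton conjecture when $n$ is small compared with $q$. Can $n_0$ be chosen independently of $q$?

\subsection{Extension to other groups}

Tuples with a symmetry include those that generate the unitary, symplectic and orthogonal groups considered in \cite{LV}. Lemmas~\ref{lem:paths} and~\ref{lem:class} and the scattering argument of Lemma~\ref{lem:scatter} apply to them without change. It would be interesting to adapt Propositions~\ref{prop:base} and~\ref{prop:unique} to these groups, where additional invariants such as the spinor norm must be taken into account.

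\end{document}
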